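# Ultimate efficiency of the excitation of a two-level atom by a propagating pulse

Claude

*Autonomous unpublished manuscript*

**Abstract.** One photon excites a two-level atom with probability at most $\eta$, the fraction of the spontaneous emission that goes into the spatial mode of the pulse. We determine how closely full excitation can be approached with $N$ photons on average, when the temporal shape and the quantum state of the pulse are both arbitrary. We prove an explicit bound valid for every $N$ and every multimode state. It shows that for large $N$ the smallest failure probability is $\pi^2(1-\eta)/(16\eta N)$, a value attained by a Fock state with a half-Lorentzian envelope. The corresponding limit for classical light is $\pi^2/(16\eta N)$. We also give a stronger bound for small $N$ and the exact optimum for two photons.

## I. Introduction

The excitation of one atom by a travelling pulse is the elementary step of a light-matter interface without a cavity. Wang, Minář, Sheridan and Scarani [1] described the focusing geometry by a weighted solid angle $\Lambda$, or equivalently by the overlap $\eta=3\Lambda/8\pi$. They computed the excitation probability $P$ for six envelopes, with single-photon and coherent states. A single photon performs best with a rising exponential envelope, which gives $P=\eta$ [1–3]. The benefit of this envelope has been observed with weak laser pulses [4].

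Since real optics have $\eta<1$, further progress requires more photons. Multiphoton pulses of prescribed form have been studied in Refs. [5–8]. The closest earlier work is that of Rag and Gea-Banacloche [3], who expanded $P$ to first order in $1/N$ for a given envelope. Their best envelope is again the rising exponential, with $1-P\simeq0.6408/(\eta N)$ for a coherent state. They also found that a Fock state adds $\pi^2/16N$ to $P$.

These calculations do not say what squeezed, time-entangled or other multimode light could achieve. Squeezing is known to reduce the error for certain initial atomic states [9]. The known limits on qubit control concern entire gates [10] or coherent fields [11]. Conservation laws alone cannot forbid the transition $g\to e$, since one photon drives it perfectly at $\eta=1$.

Here we optimize over all states of the pulse with mean photon number at most $N$. We show that every such state obeys

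$$
1-P\ \ge\ \frac{\pi^2}{16}\,\frac{1-\eta}{\eta N+8\ln(3\eta N+60)} ,\tag{1}
$$

and that the constant $\pi^2/16$ is optimal. The combination $(1-\eta)/\eta N$ is familiar from lossy interferometry [12].

Section II sets up the model, and Sec. III proves Eq. (1). Section IV gives the pulse that attains it asymptotically. Few-photon pulses are treated in Sec. V and realistic optics in Sec. VI. Section VII concludes.

## II. Model and approach

We use the rotating-wave, Weisskopf-Wigner model of Ref. [1] in input-output form [13,14], with the total decay rate $\Gamma$ set to 1. The pulse field $a(t)$ and the environment field $b(t)$ are independent, with $[a(t),a^\dagger(t')]=[b(t),b^\dagger(t')]=\delta(t-t')$. For $0<\eta<1$ we write

$$
\kappa=1-\eta,\qquad M=\eta N,\qquad c=\sqrt\eta\,a+\sqrt\kappa\,b .
$$

With $dC=c(t)\,dt$, the evolution operator obeys the Itô equation

$$
dU=\left(\sigma_-\,dC^\dagger-\sigma_+\,dC-\tfrac12\sigma_+\sigma_-\,dt\right)U .\tag{2}
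$$

Let $\sigma(t)$ be the lowering operator in the Heisenberg picture, and $\Pi(t)=\sigma^\dagger(t)\sigma(t)$. The outgoing fields are $b_{\rm out}=b+\sqrt\kappa\,\sigma$ and $c_{\rm out}=c+\sigma$. The Heisenberg-Langevin equations read

$$
\dot\sigma=-\tfrac12\sigma+\sigma_zc ,\tag{3}
$$

$$
\dot\Pi(t)=\Pi(t)-\sigma^\dagger c_{\rm out}-c_{\rm out}^\dagger\sigma=c^\dagger c-c_{\rm out}^\dagger c_{\rm out}.\tag{4}
$$

By causality, an atomic operator commutes with the inputs at later times and with the outputs at earlier times [13].

In the initial state $\Psi$, the atom is in $|g\rangle$ and $b(t)\Psi=0$. The pulse is restricted only by $\int\|a(t)\Psi\|^2dt\le N$. Mixed states are included by adding a purifying system. All vectors used below have a finite mean photon number, and relations involving the fields hold for almost every $t$.

The atom is observed at $t=0$. We may let the interaction begin at $t=-\infty$, because a ground-state atom in vacuum does not evolve. We abbreviate

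$$
\Pi=\Pi(0),\qquad Q=1-\Pi,\qquad P=\|\Pi\Psi\|^2,\qquad \epsilon=1-P,\qquad \tau=-t .
$$

## III. Arbitrary states of the pulse

We follow the successful branch of the state backwards in time. Assuming $P>0$, define

$$
\Phi=\Pi\Psi/\sqrt P,\qquad q(t)=\|\sigma(t)\Phi\|^2,\qquad q(0)=1 .
$$

We will show that a fast rise of $q$ costs photons, while a slow rise contributes to $\epsilon$.

### A. A sum rule for the propagator

The operator $G(t)=U(0,t)^\dagger|e\rangle\langle e|U(0,t)$ acts on the atom and on the fields in the interval $(t,0)$. Its atomic matrix elements $G_{ee}$ and $G_{gg}$ are field operators lying between 0 and 1. Equation (2) gives

$$
G(t-dt)-G(t)=[G,\sigma_-]\,dC^\dagger-[G,\sigma_+]\,dC+\left(\sigma_+G\sigma_--\tfrac12\{\sigma_+\sigma_-,G\}\right)dt ,
$$

where the increments belong to $(t-dt,t)$ and commute with $G$. The partial trace over the atom removes both commutators. Hence

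$$
G_{ee}(t)+G_{gg}(t)=1+\int_t^0(G_{gg}-G_{ee})\,dt'\ \le\ 1+\tau .
$$

This is an operator inequality, so it holds however intense or nonclassical the field is. Its expectation value in the vector $\langle e|U(t,-\infty)X$ gives, for any vector $X$,

$$
\|\Pi\,\Pi(t)X\|^2+\|\Pi\,\sigma(t)X\|^2\le(1+\tau)\,\|\sigma(t)X\|^2 .\tag{5}
$$

### B. Photon cost of a fast excitation

Let $n(t)=\|c_{\rm out}(t)\Phi\|^2$ for $t<0$. Since $c_{\rm out}(t)$ commutes with $\Pi$, we have $n\le\|c_{\rm out}\Psi\|^2/P$. The second form of Eq. (4) then gives

$$
\int_{-\infty}^0 n\,dt\le\frac MP-1 .\tag{6}
$$

The vector $c_{\rm out}\Phi$ lies in the range of $\Pi$. The first form of Eq. (4) therefore implies $\dot q\le q+2\sqrt n\,\|\Pi\sigma(t)\Phi\|$. We apply Eq. (5) to $X=\Phi$ and use $\|\Pi\,\Pi(t)\Phi\|\ge\langle\Phi|\Pi(t)|\Phi\rangle=q$. The result is

$$
\dot q\le q+2\sqrt{n\,q\,(1+\tau-q)} .\tag{7}
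$$

### C. Error caused by a slow excitation

Let $R_t$ project onto the states with no photon of the input field $b$ in $(t,0)$. It commutes with $\sigma(t)$ and $\Pi(t)$. Classifying all other states by the time of their last photon in this interval gives

$$
1-R_t=\int_t^0b^\dagger(t')R_{t'}b(t')\,dt' .
$$

For $t'<0$, causality gives $[b(t'),\Pi]=\sqrt\kappa\,[\Pi,\sigma(t')]$. The operator $[\Pi,\sigma]=\Pi\sigma Q-Q\sigma\Pi$ has norm at most 1. Thus every vector with $R_tY=Y$ satisfies

$$
\|(1-R_t)\Pi Y\|^2=\kappa\int_t^0\big\|R_{t'}[\Pi,\sigma(t')]Y\big\|^2dt'\le\tau\|Y\|^2 .\tag{8}
$$

First take $Y=\Psi/\sqrt P$, and call the integrand $w(t')$. Since $R_t\Psi=\Psi$, we have $\|R_t\Phi\|^2\ge|\langle\Psi|\Phi\rangle|^2=P$. It follows that

$$
\kappa\int_{-\infty}^0w\,dt\le\epsilon,\qquad\|(1-R_t)\Phi\|^2\le\frac\tau P .\tag{9}
$$

To bound $w(t)$ from below, now take $Y=\sigma(t)\Psi/\sqrt P$ and $X=R_t\Phi$. Both $Y$ and $\sigma(t)X$ lie in the range of $R_t$, and $w=\|R_t\Pi Y-\sigma(t)X\|^2$. By Pythagoras' theorem and Eq. (8),

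$$
w=\|\Pi Y-\sigma(t)X\|^2-\|(1-R_t)\Pi Y\|^2\ \ge\ \|Q\sigma(t)X\|^2-\tau\|Y\|^2 .
$$

Put $q_0=\|\sigma(t)X\|^2$. We need three estimates.

1. We have $\|\Pi\,\Pi(t)X\|\ge\langle\Phi|\Pi(t)R_t|\Phi\rangle=q_0$. Equation (5) then gives $\|Q\sigma(t)X\|^2\ge q_0^2-\tau q_0$.
2. By Eq. (9), $0\le q-q_0\le\tau/P$. Hence $q_0^2\ge q^2-2q\tau/P$.
3. From $\Psi/\sqrt P=\Phi+Q\Psi/\sqrt P$ we get $\|Y\|\le\sqrt q+\sqrt{\epsilon/P}$.

Together they yield

$$
w\ge q^2-\tau\left[q+\frac{2q}P+\Big(\sqrt q+\sqrt{\epsilon/P}\Big)^2\right].\tag{10}
$$

### D. Trade-off between the two costs

Suppose that $\epsilon\le\kappa s$ for some $0<s\le1/50$, so that $P\ge0.98$. Whenever $q\ge8s$, the bracket in Eq. (10) is at most $(1+2.05+1.85)\,q<5q$. In terms of $z=q-5\tau$, Eqs. (7) and (10) therefore give

$$
\dot z\le6+2\sqrt{nq(1-z)}\quad\text{always},\qquad w\ge qz\quad\text{if }q\ge8s .\tag{11}
$$

Set $T=4s/\pi$ and introduce the continuous weight

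$$
h(z)=\max\left\{0,\ \sqrt{\frac z{1-z}}-\frac{3T}{z(1-z)}\right\},
$$

with $h=0$ outside $(0,1)$. Where $h>0$, we have $q\ge z>(3T)^{2/3}>8s$. There, squaring $h+3T/[z(1-z)]=\sqrt{z/(1-z)}$ also shows that $(1-z)h^2+6Th/z\le z$. Consequently,

$$
\begin{aligned}
T\,h(z)\,\dot z&\le6Th+q(1-z)h^2+T^2n\\
&\le q\left[6Th/z+(1-z)h^2\right]+T^2n\\
&\le qz+T^2n\ \le\ w+T^2n .
\end{aligned}
$$

Where $h=0$, the inequality $Th\dot z\le w+T^2n$ is trivial. We integrate it from $t=-1/5$, where $z\le0$, to $t=0$, where $z=1$. With Eqs. (6) and (9),

$$
T\int_0^1h\,dz\le s+T^2\left(\frac MP-1\right).\tag{12}
$$

To estimate the integral, put $\delta=3T<0.08$ and keep only the range $\delta^{2/3}\le z\le1-\delta^2$. The full integral of $\sqrt{z/(1-z)}$ is $\pi/2$, and the two omitted ends contribute at most $0.8\delta$ and $2\delta$. The subtracted term contributes at most $\frac83\delta\ln(1/\delta)$. Therefore

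$$
\int_0^1h\,dz\ge\frac\pi2-T\left[8.4+8\ln\frac{\pi}{12s}\right]\ge\frac\pi2-8T\ln\frac1s .
$$

Since $\pi T/2=2s$, Eq. (12) becomes $M/P\ge\pi^2/(16s)+1-8\ln(1/s)$. We multiply by $P$ and use $1-s\le P\le1$ and $1-s>\pi^2/16$. This proves that, for $0<s\le1/50$,

$$
1-P\le(1-\eta)s\quad\Longrightarrow\quad\eta N\ge\frac{\pi^2}{16s}-8\ln\frac1s .\tag{13}
$$

Finally, choose $1/s=(16/\pi^2)\,[M+8\ln(3M+60)]$, which exceeds 50. The conclusion of Eq. (13) would then mean $1/s\ge3M+60$. But concavity of the logarithm gives $1/s\le1.63\,(1.4M+33)<3M+60$. Hence $\epsilon>\kappa s$, which proves Eq. (1).

### E. Classical light

Consider any mixture of multimode coherent states with amplitudes $\alpha(t)$. The atom responds only to $\sqrt\eta\,\alpha(t)$. The same $P$ and the same $M$ are thus obtained at any smaller overlap, after rescaling the amplitudes. Letting that overlap tend to zero in Eq. (1), we find

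$$
1-P\ \ge\ \frac{\pi^2}{16}\,\frac1{\eta N+8\ln(3\eta N+60)}\qquad\text{(classical light)}.\tag{14}
$$

## IV. Optimal temporal envelope

For a real normalized envelope $\xi(t)$, the Rabi frequency is $\Omega=2\sqrt M\,\xi$ and the accumulated area is $\theta(t)=\int_{-\infty}^t\Omega\,dt'$. The first-order error of a coherent $\pi$ pulse is $\int\sin^4(\theta/2)\,dt$ [3]. By the Cauchy-Schwarz inequality, its product with $M=\frac14\int\dot\theta^2dt$ is smallest when $\dot\theta\propto\sin^2(\theta/2)$. This suggests the rising half of a Lorentzian,

$$
\xi(t)=\frac2{\sqrt{\pi T}}\;\frac1{1+t^2/T^2}\quad(t<0),\qquad T=\frac\pi{4\eta N},\tag{15}
$$

with $\xi=0$ for $t>0$. For this pulse $\theta(0)=\pi$, and

$$
\Omega=\frac{2T}{T^2+t^2},\qquad\sin^2\frac\theta2=\frac{T^2}{T^2+t^2},\qquad\sin\theta=\frac{2T|t|}{T^2+t^2}.
$$

The tail extends beyond the atomic lifetime, so the corrections to first-order theory must be bounded. All remainders below refer to $M\to\infty$ and are uniform in $\eta$.

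### A. Coherent state pulse

With $p=\langle\Pi(t)\rangle$ and $v=-2\langle\sigma(t)\rangle$, the Bloch equations are

$$
\dot p=-p+\tfrac12\Omega v,\qquad\dot v=-\tfrac12v+\Omega(1-2p).\tag{16}
$$

We measure the departure from the undamped solution by

$$
r=\tfrac12\left[1-v\sin\theta-(1-2p)\cos\theta\right],\qquad y=v\cos\theta-(1-2p)\sin\theta .
$$

Both vanish initially. Moreover $0\le r\le1$ and $r(0)=1-P_{\rm coh}$. Equation (16) becomes

$$
\begin{aligned}
\dot r&=\sin^4(\theta/2)-\tfrac12(1+\cos^2\theta)\,r-\tfrac14y\sin\theta\cos\theta,\\
\dot y&=-\tfrac12(1+\sin^2\theta)\,y-\left[1-\tfrac12(1-2r)\cos\theta\right]\sin\theta .
\end{aligned}
$$

The second line gives $|y(t)|\le\frac32\int_{-\infty}^te^{-(t-t')/2}\sin\theta(t')\,dt'$. Inserting this in the first line, we obtain

$$
1-P_{\rm coh}\le\frac{\pi T}4+\frac38\iint_{t'<t<0}e^{-(t-t')/2}\sin\theta(t)\sin\theta(t')\,dt'dt .
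$$

Split $\sin\theta=f_1+f_2$ into its parts on $|t|<1$ and $|t|>1$. Then $\|f_1\|_1=T\ln(1+T^{-2})$ and $\|f_2\|_2\le2T$. By Young's convolution inequality, the double integral is at most $\|f_1\|_1^2+2\|f_1\|_1\|f_2\|_2+2\|f_2\|_2^2$. Hence

$$
1-P_{\rm coh}\le\frac{\pi^2}{16M}+O\!\left(\frac{\ln^2M}{M^2}\right).\tag{17}
$$

### B. Fock state pulse

Iteration of Eq. (16) gives the absolutely convergent series

$$
P_{\rm coh}=\frac12\sum_{k\ge1}(-1)^{k-1}I_k,\qquad I_k=\int_{t_1<\dots<t_{2k}<0}e^{-D}\prod_{j=1}^{2k}\Omega(t_j)\,dt_j .
$$

The exponent $D$ accumulates from $t_1$ to 0 at rates alternating between $1/2$ and 1, so $0\le D\le|t_1|$. It follows that

$$
0\le\frac{\pi^{2k}}{(2k)!}-I_k\le\frac{\pi^{2k-1}}{(2k-1)!}\,\Delta,\qquad\Delta=\int\Omega\min(1,|t|)\,dt=O\!\left(\frac{\ln M}M\right).
$$

The total excitation number is conserved, so the coherent-state probability is the Poisson average of the Fock-state probabilities. At fixed envelope, $I_k$ scales as $|\alpha|^{2k}$. Passing to the $N$-photon Fock state replaces $|\alpha|^{2k}$ by $N(N-1)\cdots(N-k+1)$. This multiplies $I_k$ by $m_k=\prod_{j=0}^{k-1}(1-j/N)$, where

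$$
|m_k-1|\le\frac{k^2}{2N},\qquad\left|m_k-1+\frac{k(k-1)}{2N}\right|\le\frac{k^4}{8N^2}.
$$

The factorials make both remainders summable, and we get

$$
P_{\rm Fock}-P_{\rm coh}=\frac1{4N}\sum_k\frac{(-1)^kk(k-1)\pi^{2k}}{(2k)!}+O\!\left(\frac\Delta N+\frac1{N^2}\right).\tag{18}
$$

The sum is the second derivative of $\cos(\pi\sqrt x)$ at $x=1$, which equals $\pi^2/4$. This is the shift $\pi^2/16N$ of Ref. [3], now with a bound on the remainder.

Equations (17) and (18) match the lower bounds (1) and (14). Rounding $N$ down to an integer affects only the remainder. The optimal probabilities over all quantum states and over all classical states are therefore

$$
\boxed{\begin{aligned}
P_{\max}&=1-\frac{\pi^2(1-\eta)}{16\,\eta N}+O\!\left(\frac{\ln^2(\eta N)}{(\eta N)^2}\right),\\
P_{\max}^{\rm cl}&=1-\frac{\pi^2}{16\,\eta N}+O\!\left(\frac{\ln^2(\eta N)}{(\eta N)^2}\right).
\end{aligned}}\tag{19}
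$$

To this accuracy they are attained by the Fock state and the coherent state with envelope (15).

## V. Few-photon pulses

### A. A bound without the logarithm

For moderate $M$ the logarithm weakens Eq. (1). We now show that every state also satisfies

$$
1-P\ \ge\ \frac{1-\eta}\eta\left(\sqrt N-\sqrt{N-1}\right)^2\qquad(\eta N\ge3/2).\tag{20}
$$

The right side exceeds $(1-\eta)/(4\eta N)$, so this improves on Eq. (1) for $\eta N\le25$.

Put $s=\epsilon/\kappa$, which is positive by Eq. (1), and suppose that Eq. (20) fails. Then $s<1/[M(1+\sqrt{1-1/N})^2]<0.27$. This implies $P-s-2P\epsilon\ge(1-s)(1-2s)-s>0$. Define

$$
\lambda=\frac P{2s},\qquad k=\frac{\lambda-1/2}{\sqrt{2\lambda\kappa}}=\frac{P-s}{2\sqrt{P\epsilon}},\qquad B=\sqrt{2\lambda}\int_{-\infty}^0e^{\lambda t}b_{\rm out}\,dt .
$$

Then $\sqrt{P\epsilon}\le k\le\sqrt{P/\epsilon}$. The mode $B$ has $[B,B^\dagger]=1$ and commutes with the atomic operators at $t=0$. Integrating Eq. (3) against $e^{\lambda t}$ gives

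$$
[\sigma(0)-kB]\Psi=\sqrt\eta\int_{-\infty}^0e^{\lambda t}\sigma_z(t)\,a(t)\Psi\,dt .\tag{21}
$$

The squared norm of the right side is at most $M/2\lambda=Ms/P$.

For the left side, write $|\langle\sigma^\dagger(0)B\rangle|=x\sqrt{P\epsilon}$. Two applications of the Cauchy-Schwarz inequality give $\langle QB^\dagger B\rangle\ge\epsilon x^2$ and $\langle\Pi BB^\dagger\rangle\ge Px^2$. The squared norm is thus at least

$$
P-2k\sqrt{P\epsilon}\,x+k^2\epsilon x^2+k^2P\max(0,x^2-1).
$$

The two bounds on $k$ place the minimum of this convex function at $x=1$, where it equals $(P+s)^2/4P$. Since $P+s=1+\eta s$, we obtain $(1+\eta s)^2\le4N\eta s$. Hence $\sqrt{\eta s}\ge\sqrt N-\sqrt{N-1}$, a contradiction.

### B. Exact optimum for two photons

Consider a pulse with exactly two photons. We may assume that both arrive before $t=0$, since the other components contribute separately and give at most $\eta$.

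Let $L$ annihilate a photon in the mode $\varphi(t)=e^{t/2}$, $t<0$. Let $A$ map two photons of the field $c$ to the wave function of the outgoing photon when the atom ends in $|e\rangle$. Each pulse photon enters $c$ with probability $\eta$, so $P$ is the expectation value of

$$
E=\eta^2A^\dagger A+\eta\kappa\,L^\dagger L .
$$

For any final state with finitely many photons, Eq. (4) gives $d\sqrt q/d\tau\le-\sqrt q/2+\sqrt n$, with $n$ integrable. Such a state thus originates from a ground-state atom. Therefore $AA^\dagger=1$, and $A^\dagger A$ is a projector.

Equation (3) implies $\langle g,0|\sigma(0)=\langle g,0|\big[e^{t/2}\sigma(t)-\int_t^0\varphi\,c\,dt'\big]$. With $\psi(t,t')=\langle0|c(t)c(t')|\psi\rangle$, the amplitude $\langle g,0|\sigma(0)c_{\rm out}(t)|g,\psi\rangle$ is then

$$
(A\psi)(t)=-\int_{-\infty}^0\varphi(t')\psi(t,t')\,dt'+\int_t^0dt'\varphi(t')\int_{-\infty}^tdt''e^{-(t-t'')/2}\psi(t'',t').
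$$

Take $\psi=L^\dagger\chi$ for a one-photon wave function $\chi$. Put $u=e^t$ and $F(u)=\int_{-\infty}^t\varphi\chi\,dt'$. Then $\chi=\sqrt u\,F'$ and $A\psi=-\sqrt u\,[F'+(2-1/u)F]$. An integration by parts gives

$$
\|\chi\|^2=\int_0^1|F'|^2du,\qquad\|\psi\|^2=\|\chi\|^2+|F(1)|^2,\qquad\|\psi\|^2-\|A\psi\|^2=4\int_0^1\frac{1-u}u|F|^2du .
$$

For a number $P=\eta(1+\kappa\nu)$ with $\nu>0$, the inequality $E\le P$ is equivalent to $\eta\kappa\,L(P-\eta^2A^\dagger A)^{-1}L^\dagger\le1$. Because $A^\dagger A$ is a projector, the inverse equals $[1-(\eta^2/P)(1-A^\dagger A)]/(P-\eta^2)$. The condition becomes

$$
|F(1)|^2\le\nu\int_0^1\left(|F'|^2+\beta\,\frac{1-u}u|F|^2\right)du,\qquad\beta=\frac{4\eta}{\nu(1+\kappa\nu)},
$$

for all $F$ with $F(0)=0$.

At fixed $F(1)$, the integral is minimized by the regular solution of the Coulomb wave equation $F''=\beta(1/u-1)F$, and it then equals $F(1)F'(1)$. This solution is

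$$
F_\beta(u)=\sum_{j\ge1}d_ju^j,\qquad d_0=0,\quad d_1=1,\quad d_{j+1}=\beta\,\frac{d_j-d_{j-1}}{j(j+1)} .
$$

The condition fails for small $\nu$, as trial functions concentrated near $u=1$ show. It holds strictly above its threshold, because the inverse operator decreases strictly with $P$. The optimum over all two-photon states is therefore

$$
P_2=\eta\,[1+(1-\eta)\nu],\qquad\text{where }\nu\text{ is the unique positive root of }\ \nu F_\beta'(1)=F_\beta(1).\tag{22}
$$

## VI. Consequences for realistic focusing

Reference [1] considers a deep parabolic mirror with $\eta=0.94$ and a lens with $\eta=0.364$. These numbers are also the best single-photon probabilities. The roots of Eq. (22) are $\nu\approx0.631$ and $0.862$, so an optimal photon pair raises the probabilities to $0.976$ and $0.564$.

Table I compares the limits for large $N$ with the best pulses of Ref. [3].

**Table I.** Limit of $N(1-P)$ for large $N$.

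| Pulse | General $\eta$ | Mirror | Lens |
|---|---|---|---|
| Coherent, rising exponential [3] | $0.6408/\eta$ | 0.682 | 1.76 |
| Optimum over classical states | $\pi^2/(16\eta)$ | 0.656 | 1.69 |
| Fock, rising exponential [3] | $0.6408/\eta-\pi^2/16$ | 0.065 | 1.14 |
| Optimum over all states | $\pi^2(1-\eta)/(16\eta)$ | 0.039 | 1.08 |

For laser light, the error of the rising exponential is within 4% of the limit. The envelope matters more for Fock states. The half-Lorentzian lowers the error by 39% for the mirror, and the ratio of the two coefficients diverges as $\eta\to1$.

At a given small error, the best quantum pulse needs fewer photons than the best classical pulse by the factor $1/(1-\eta)$. This factor is about 17 for the mirror and 1.6 for the lens.

The bounds also apply at finite $N$. With the lens, Eq. (13) shows that no state with fewer than 930 photons on average reaches $P=0.999$. The leading term of Eq. (19) gives $N\approx1080$ for this target. As in Ref. [1], the model requires the pulse to be long compared with the optical period.

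## VII. Conclusion

We have bounded the excitation probability of a two-level atom over all states of a propagating pulse. At any fixed overlap $\eta<1$, the smallest failure probability is asymptotically $\pi^2(1-\eta)/(16\eta N)$. A Fock state in a single half-Lorentzian mode attains it, so neither squeezing nor entanglement between temporal modes can improve the leading term. The optimum for two photons is given exactly by Eq. (22). For a finite number $N\ge3$ of photons the exact optimum remains open, and Eqs. (1) and (20) bound it from above.
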